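\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{df}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{exm}[subsection]{Example}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{prob}[subsection]{Problem}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\ii{\mathrm i}
\newcommand\1{\mathbf 1}
\newcommand\la\lambda
\newcommand\ep\varepsilon
\DeclareMathOperator\im{Im}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\adj{adj}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Her{Her}
\DeclareMathOperator\Pf{Pf}

\title{Sticky real zero polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

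\begin{document}

\begin{abstract}
A real zero polynomial is \emph{sticky} if any two of its real zero extensions can be amalgamated. Sawall and Schweighofer found the first example that is not sticky and asked which polynomials are. We give a necessary and sufficient condition in all degrees and in any number of variables: the polynomial must be a shifted hyperbolic form for which an analogue of Walsh's convolution theorem holds. A degree-preserving amalgam is then given by a formula. For determinantal polynomials, and for all polynomials in at most three variables, we deduce an explicit list. In particular, the only sticky polynomials in two variables are products of powers of at most two independent linear factors. In degree three, we obtain a simpler criterion. It is satisfied by a cubic that comes from the Monster group.
\end{abstract}

\maketitle

\section{Introduction}

We write $\HH$ for the open upper half-plane, and $\Sym_n$ and $\Her_n$ for the real vector spaces of real symmetric and of hermitian matrices of size $n$. Let $x=(x_1,\ldots,x_\ell)$, $y$ and $z$ be disjoint tuples of variables. A univariate real polynomial is \emph{real-rooted} if it is non-zero and has only real roots. A polynomial $f\in\R[x]$ is \emph{real zero} if $f(ta)$ is real-rooted for every $a\in\R^\ell$. An \emph{extension} of $f$ will always mean a real zero polynomial $p\in\R[x,y]$ with $p(x,0)=f$. An \emph{amalgam} of two extensions $p\in\R[x,y]$ and $q\in\R[x,z]$ is a real zero polynomial $r\in\R[x,y,z]$ with $r(x,y,0)=p$ and $r(x,0,z)=q$. One calls $f$ \emph{sticky} if any two of its extensions have an amalgam.

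These notions are due to Sawall and Schweighofer \cite{ss}. Their main result is a cubic in six variables that is not sticky. They also constructed amalgams for $\ell=0$, for the case where $x$, $y$ and $z$ are single variables, and for quadratic $p$ and $q$. Motivated by the theory of sticky matroids \cite{pt}, they asked which real zero polynomials are sticky, and they conjectured that all those in two variables are. Kummer and Sawall \cite{ks} refuted the conjecture with a cubic in two variables. Both counterexamples start from a particular pair of matroids or polymatroids without an amalgam.

In this article, we characterize the sticky polynomials. Let $h\in\R[x]$ be a form that is \emph{hyperbolic} with respect to $e\in\R^\ell$, i.e., $h(e)\ne0$ and $h(a+te)$ is real-rooted for all $a\in\R^\ell$. Let $S(h)$ be the set of all $P\in\R[x]$ with leading form $h$ such that $P(a+te)$ is real-rooted for all $a\in\R^\ell$. By an \emph{operator} we mean a differential operator with constant complex coefficients. On the space
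\[W(h):=\{Dh\mid D\text{ is an operator}\}\]
there is a well-defined commutative bilinear \emph{convolution} with unit $h$, given by
\[(Dh)\boxplus(D'h):=DD'h.\]

\begin{df}\label{dfwalsh}
We call $h$ a \emph{Walsh form} (with respect to $e$) if
\begin{enumerate}[(W1)]
\item $S(h)\subseteq W(h)$, and
\item $P\boxplus P'\in S(h)$ for all $P,P'\in S(h)\cap W(h)$.
\end{enumerate}
\end{df}

For $\ell=1$ and $h=x^d$, the product $\boxplus$ is the additive convolution of Walsh \cite{wal}, also known as finite free convolution \cite{mss}, and (W2) is Walsh's theorem. For other monomials it is the multivariate convolution studied in \cite{lr}. Our main result is the following.

\begin{thm}\label{main}
For a real zero polynomial $f\in\R[x]$, the following are equivalent:
\begin{enumerate}[(a)]
\item $f$ is sticky.
\item Every extension of $f$ by one variable can be amalgamated with every extension of $f$ by six variables.
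\item $f=h(x+e)$ for some $e\in\R^\ell$ and some Walsh form $h$ with respect to $e$.
\item Any two extensions $p$ and $q$ of $f$ have an amalgam of degree at most $\max\{\deg p,\deg q\}$.
\end{enumerate}
\end{thm}

Stickiness concerns extensions of unbounded degree in unboundedly many variables, whereas (c) involves only polynomials in $x$ of degree at most $\deg f$. Condition (c) is very restrictive. For example, the rigidly convex set of a sticky polynomial is a translate of a cone, so that not even $1-x_1^2$ is sticky. For determinantal polynomials, we work the condition out completely.

\begin{thm}\label{determinantal}
Let $f=\det(I+x_1A_1+\ldots+x_\ell A_\ell)$ with hermitian matrices $A_j$. Then $f$ is sticky if and only if
\[f=(1+l_1)^{k_1}\dotsm(1+l_r)^{k_r}\det(I_n+X)\]
with $r,k_j\in\N_0$, $n\in\{0,2,3\}$ and a surjective linear map $(l_1,\ldots,l_r,X)$ from $\R^\ell$ onto $\R^r\times\Sym_n$ or onto $\R^r\times\Her_n$.
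\end{thm}

\begin{cor}\label{threevariables}
A real zero polynomial $f$ in $\ell\le3$ variables with $f(0)=1$ is sticky if and only if it equals
\[(1+l_1)^{k_1}\dotsm(1+l_r)^{k_r}\qquad\text{or}\qquad(1+l_1)(1+l_2)-l_3^2\]
with linearly independent real linear forms $l_j$.
\end{cor}

The two-variable conjecture of \cite{ss} thus fails for every $f$ except the multiples of $1$, $(1+l_1)^{k_1}$ and $(1+l_1)^{k_1}(1+l_2)^{k_2}$. For forms of degree at most three, we show that (W2) follows from (W1). The Griess algebra then yields an irreducible sticky cubic in $196884$ variables. We do not obtain an explicit list of all Walsh forms, and this example shows that such a list would have sporadic entries.

The implication (c)$\Rightarrow$(d) is proved in Section \ref{sufficient}. It generalizes the treatment of $\ell=0$ in \cite{ss} and likewise uses the stability preservers of Borcea and Br\"and\'en \cite{bb}. The main work is (b)$\Rightarrow$(c) in Sections \ref{interpolation} and \ref{necessary}, where no matroids are used. Given a linear relation between stable polynomials, we build an extension of $f$ that contains them as fibers over points of a grid in $\R^3$. Any amalgam has to preserve the relation for degree reasons, and this forces the convolution on us. Sections \ref{cubics} and \ref{dets} contain the applications.

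\section{Hyperbolic and stable polynomials}

Let $h\in\R[x]$ be a form of degree $d$ that is hyperbolic with respect to $e$. Its \emph{cone} $K$ is the connected component of $e$ in $\{a\in\R^\ell\mid h(a)\ne0\}$, and its \emph{tube} is $T:=\R^\ell+\ii K$. We keep this notation throughout. A polynomial in $\C[x]$ is \emph{$K$-stable} if it has no zero in $T$. We write $S_\C(h)$ for the set of $K$-stable polynomials with leading form $h$.

By G\aa rding \cite{gar}, $K$ is an open convex cone and $h$ is hyperbolic with respect to each of its points. In particular, $h$ is $K$-stable. By Hurwitz's theorem, a limit of $K$-stable polynomials of bounded degree is $K$-stable or zero. Finally, a real polynomial is real zero if and only if its homogenization, in any admissible degree, is hyperbolic with respect to the unit vector of the homogenizing variable.

\begin{rem}\label{homogenize}
Let $P\in\R[x]$ have leading form $h$, and set $\hat h:=y^dP(x/y)$ with a single variable $y$. Then $P\in S(h)$ if and only if $\hat h$ is hyperbolic with respect to $(e,0)$. In this case the cone of $\hat h$ contains $K\times\{0\}$, so that $P$ is $K$-stable. Conversely, a real $K$-stable polynomial is real-rooted on all real lines of direction $e$. Hence $S(h)=S_\C(h)\cap\R[x]$.
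\end{rem}

The next three lemmata are standard. We include their short proofs.

\begin{lem}\label{degree}
For $a\in\R^\ell$, the polynomials $h(x+ta)$ and $h(e+ta)$ have the same degree in $t$.
\end{lem}

\begin{proof}
Let $g(x)t^m$ be the leading term of $h(x+ta)$ with respect to $t$. The form $g=\lim_{t\to\infty}t^{-m}h(x+ta)$ is $K$-stable. Hence $g(\ii e)\ne0$ and thus $g(e)\ne0$.
\end{proof}

\begin{lem}\label{factor}
Let $R\in\R[x,z]$ be hyperbolic with respect to $(e,b)$, and suppose $R(x,tb)=t^kh(x)$. Then the cone of $R$ contains $K\times\R_{>0}b$, and there is a form $A\in\R[z]$ such that $R-A(z)h(x)$ has degree less than $d$ in $x$.
\end{lem}

\begin{proof}
The first claim holds because $R$ has no zero on the connected set $K\times\R_{>0}b$. By Lemma \ref{degree}, $R$ has degree $d$ in $x$. Let $R_d$ be its part of degree $d$ in $x$, and let $c$ be a real vector. The polynomial
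\[R_d(x,c+tb)=\lim_{\la\to\infty}\la^{-d}R(\la x,c+tb)\]
has leading term $h(x)t^k$ in $t$, and by Hurwitz it has no zero on $T\times\HH$. Replacing $c$ by $-c$ shows that it has no zero on $T\times(-\HH)$ either. For $x\in T$, the monic polynomial $R_d(x,c+tb)/h(x)$ therefore has real roots and hence real coefficients. So the holomorphic function $R_d(x,c)/h(x)$ is real on $T$ and thus constant.
\end{proof}

\begin{lem}[Hermite and Biehler]\label{hb}
Let $A,B\in\R[t]$ be such that $A+\ii B$ has no root in $\HH$. Then $A(t)+\tau B(t)\ne0$ for all $t,\tau\in\HH$.
\end{lem}

\begin{proof}
Splitting into linear factors gives $|A+\ii B|\ge|A-\ii B|$ on $\HH$, that is, $\im(A(t)\overline{B(t)})\ge0$. So $A(t)+\tau B(t)=0$ would imply $B(t)=0=A(t)$.
\end{proof}

\begin{rem}\label{obvious}
\begin{enumerate}[(a)]
\item The space $W(h)$ is graded and closed under translations, and we have $h(x+a)\boxplus P=P(x+a)$. The convolution of forms of degrees $d-j$ and $d-k$ is a form of degree $d-j-k$ or zero. The convolution of real polynomials is real.
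\item The Walsh property is not affected by scaling $h$ or by linear changes of coordinates. If $h$ does not depend on some variable, then neither do the elements of $S(h)$, by Lemma \ref{degree} applied to their homogenizations. Such variables can therefore be added or discarded.
\end{enumerate}
\end{rem}

\section{A sufficient condition for stickiness}\label{sufficient}

We begin by passing from real to complex coefficients.

\begin{lem}\label{complexify}
If $h$ is a Walsh form, then $S_\C(h)$ is contained in $W(h)$ and closed under $\boxplus$.
\end{lem}

\begin{proof}
Let $P=A+\ii B\in S_\C(h)$ with $A,B\in\R[x]$. Applying Lemma \ref{hb} on the lines $a+tb$ with $a\in\R^\ell$ and $b\in K$, we see that $A+\la B$ is $K$-stable for $\la\in\HH$. By Hurwitz, $A+\la B\in S(h)$ for all $\la\in\R$. Hence $P\in W(h)$.

Let $D$ be an operator with constant term $1$ that maps $S(h)$ into $S_\C(h)$. We claim that $DP\in S_\C(h)$. WLOG $B\ne0$. The function $B/A$ on $T$ is not constant and takes no value in $\HH$. Being open, it takes no real value either, so $B(\ii e)\ne0$. The monic polynomial $P(te)/h(e)$ is thus not real, and it has no root in $\HH$. Its coefficient of $t^{d-1}$ therefore has an imaginary part $\beta>0$.

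Since $DA+\la DB$ is $K$-stable for all real $\la$, the function $DB/DA$ on $T$ takes no non-zero real value. At $\ii te$ it behaves like $\beta/(\ii t)$ for $t\to\infty$. Its image is consequently open and connected, avoids $\R$, and meets the lower half-plane. So $DB/DA$ does not take the value $\ii$, which proves the claim.

By (W2), the claim applies to $D$ whenever $Dh\in S(h)$. Thus $S(h)\boxplus S_\C(h)\subseteq S_\C(h)$. This in turn says that the claim applies whenever $Dh\in S_\C(h)$.
\end{proof}

\begin{prop}\label{timesw}
Let $h$ be a Walsh form with respect to $e$, let $w$ be a new variable and $k\in\N_0$. Then $w^kh$ is a Walsh form with respect to $(1,e)$.
\end{prop}

\begin{proof}
WLOG $k\ge1$, so that the tube of $w^kh$ is $\HH\times T$. Let $P\in S(w^kh)$. Lemmata \ref{degree} and \ref{factor}, applied to the homogenization of $P$, show that $P$ has degree $k$ in $w$ and that its leading form with respect to $x$ is $A(w)h(x)$ for a monic $A$. By Hurwitz, $A$ is real-rooted and the coefficient $P_k$ of $w^k$ in $P$ lies in $S(h)$. For each $w\in\HH$, we have $P(w,\cdot)/A(w)\in S_\C(h)\subseteq W(h)$. Hence $P$ lies in $W(w^k)\otimes W(h)=W(w^kh)$, which is (W1).

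Now take a second $P'\in S(w^kh)$. By Lemma \ref{complexify}, the convolution
\[G(w,w',x):=P(w,\cdot)\boxplus P'(w',\cdot)\]
with respect to $h$ has no zero on $\HH^2\times T$. We have $P\boxplus P'=\Theta G$, where $\Theta$ is the linear map on polynomials of degree at most $k$ in each of $w$ and $w'$ that sends $u(w)u'(w')$ to the convolution $u\boxplus u'$ with respect to $w^k$. Its symbol
\[\Theta\bigl((w+a)^k(w'+b)^k\bigr)=(w+a+b)^k\]
does not vanish for $w,a,b\in\HH$. By \cite[Theorem 1.1]{bb}, $\Theta$ therefore maps polynomials without zeros in $\HH^2$ to polynomials without zeros in $\HH$ or to $0$. For fixed $x\in T$, the second case does not occur for $G$, because the coefficient of $w^k$ in $\Theta G$ is $(P_k\boxplus P'_k)(x)\ne0$. This proves (W2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (c)$\Rightarrow$(d)]
Let $n:=\max\{\deg p,\deg q\}$ and $H:=w^{n-d}h$. The forms
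\[P:=w^np(x/w-e,y/w)\qquad\text{and}\qquad Q:=w^nq(x/w-e,z/w)\]
are hyperbolic with respect to $(1,e,0)$ and satisfy $P(w,x,0)=Q(w,x,0)=H$. For real values of $y$ and $z$, they thus become elements of $S(H)$. Since $H$ is a Walsh form by Proposition \ref{timesw}, we can write $P=\sum_\alpha y^\alpha P_\alpha$ and $Q=\sum_\beta z^\beta Q_\beta$ with $P_\alpha,Q_\beta\in W(H)$. Then
\[R:=\sum_{\alpha,\beta}y^\alpha z^\beta\,P_\alpha\boxplus Q_\beta\]
is a real form of degree $n$, and by (W2) it is hyperbolic with respect to $(1,e,0,0)$. As $H$ is the unit for $\boxplus$, we have $R|_{z=0}=P$ and $R|_{y=0}=Q$. So $R(1,x+e,y,z)$ is an amalgam of degree at most $n$.
\end{proof}

\section{Interpolation on a grid}\label{interpolation}

In this section, $W$ is any finite-dimensional normed complex vector space and $\Omega\subseteq W$ is open and connected. By $\bar{\mathbb D}$ we denote the closed unit disc.

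\begin{lem}\label{disc}
For $P_1,\ldots,P_M\in\Omega$, there are numbers $1>m_1>\ldots>m_M>0$ and a polynomial map $\gamma\colon\C\to W$ with $\gamma(\bar{\mathbb D})\subseteq\Omega$ and $\gamma(m_j)=P_j$ for all $j$.
\end{lem}

\begin{proof}
Take a path $\sigma\colon[0,1]\to\Omega$ that visits $P_j$ at time $t_j$, where $1>t_1>\ldots>t_M>0$. After approximating and adding a small interpolation polynomial, $\sigma$ is a polynomial map. It then maps some open rectangle $U\supseteq[0,1]$, symmetric about the real axis, into $\Omega$. Let $\rho$ be the conformal map from the open unit disc onto $U$ with $\rho(0)=0$ and $\rho'(0)>0$. It maps $(-1,1)$ increasingly onto $U\cap\R$. Set $r:=\rho^{-1}(1)$ and $m_j:=\rho^{-1}(t_j)/r$. The map $\zeta\mapsto\sigma(\rho(r\zeta))$ is holomorphic near $\bar{\mathbb D}$ and has the required values. Replace it by a Taylor polynomial of high order, and correct this again by a small interpolation polynomial.
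\end{proof}

The next lemma is the core of the construction. It uses the linear relation among the values of a polynomial on a complete intersection. The same relation underlies Hilbert's nonnegative polynomials that are not sums of squares, see \cite{rez}. We write $v=(v_1,v_2,v_3)$ and $|v|^2=v_1^2+v_2^2+v_3^2$.

\begin{lem}\label{grid}
Suppose that $\Omega$ is closed under multiplication by non-zero complex numbers, and let $P_1,\ldots,P_M\in\Omega$ satisfy $P_1+\ldots+P_M=0$. Then there are $N\in\N$, a finite set $Z\subseteq\R^3$, distinct points $u_1,\ldots,u_M\in Z$, weights $\kappa\colon Z\to\R$, and for each $\ep>0$ a $W$-valued polynomial $C_\ep(t,v)$ such that:
\begin{enumerate}[(a)]
\item $\sum_{v\in Z}\kappa(v)\psi(v)=0$ for every polynomial $\psi$ of degree at most $N$.
\item For $\ep\to0$, the vector $\kappa(v)C_\ep(0,v)$ tends to $P_j$ if $v=u_j$, and to $0$ for all other $v\in Z$.
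\item $C_\ep(0,v)$ has degree at most $N$, and the leading form of $C_\ep$ is $t(t^2-|v|^2)^N$ times an element of $\Omega$.
\item $C_\ep(t,v)\in\Omega$ whenever $\im t\ge0$ and $v\in\R^3$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{disc}, choose $\gamma$ and the $m_j$ with $\gamma(m_j)=(-1)^{j+1}P_j$. Fix $\delta>0$ such that all vectors at distance at most $\delta$ from $\gamma(\bar{\mathbb D})$ lie in $\Omega$. Let $k:=\max\{M,\deg\gamma\}$ and $N:=6k+8$. Choose $0=a_0<a_1<\ldots<a_{2k+3}$ with $1+a_j^2=1/m_j$ for $1\le j\le M$. With $\pi(t):=\prod_j(t-a_j)$, set
\[Z:=\{a_0,\ldots,a_{2k+3}\}^3,\qquad u_j:=(a_j,0,0),\qquad\kappa(v):=\frac1{\pi'(v_1)\pi'(v_2)\pi'(v_3)}.\]
Lagrange interpolation gives $\sum_ja_j^n/\pi'(a_j)=0$ for $0\le n\le2k+2$. Every monomial of degree at most $N$ has an exponent in this range, so (a) holds. Next, let
\[\phi_0(v):=\sum_{j=1}^M\frac{\pi(v_1)}{v_1-a_j}\,\frac{\pi(v_2)}{v_2}\,\frac{\pi(v_3)}{v_3}\,P_j.\]
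The terms of degree $N+1$ cancel because the $P_j$ sum to zero. Hence $\deg\phi_0\le N$. We have $\kappa(u_j)\phi_0(u_j)=P_j$, and $\phi_0$ vanishes on the rest of $Z$. Since $\kappa(u_j)$ has sign $(-1)^{j+1}$, the vector $\phi_0(u_j)$ is a positive multiple of $\gamma(m_j)$.

Set $\Delta(t,v):=|v|^2-(t+\ii)^2$ and $\Delta_0:=\Delta(0,v)=1+|v|^2$. From now on, let $\im t\ge0$ and $v\in\R^3$. Then $\Delta$ is the product of the two numbers $|v|\pm(t+\ii)$. Both have modulus at least $1$ and their sum is $2|v|$, so $|\Delta|\ge\max\{1,|v|\}$. Thus $\Gamma:=\gamma(1/\Delta)$ and $\Gamma_0:=\gamma(1/\Delta_0)$ take values in $\gamma(\bar{\mathbb D})$, and $\Gamma_0(u_j)=\gamma(m_j)$. With $\varpi:=\pi(v_1)^2+\pi(v_2)^2+\pi(v_3)^2$ and constants $\Lambda,\Lambda'>0$ to be chosen depending on $\ep$, we define
\[\phi:=\phi_0+(\ep+\Lambda\varpi)\Delta_0^k\,\Gamma_0,\qquad\mu:=-\ii\Lambda't\Delta^N,\qquad C_\ep:=\phi+\mu\Gamma.\]
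These are polynomials, and $\deg\phi\le(4k+8)+2k=N$. Claims (b) and (c) follow, since $\varpi$ vanishes on $Z$, $N$ is even and $\gamma(0)\in\Omega$.

It remains to arrange (d). Take a continuous function $\beta\ge0$ on $\R^3$ with compact support such that $\phi_0=\beta\Gamma_0$ on $Z$, and set $b:=\beta+(\ep+\Lambda\varpi)\Delta_0^k>0$. The function $\phi-b\Gamma_0=\phi_0-\beta\Gamma_0$ does not depend on $\Lambda$ and is $O(|v|^N)$ at infinity. Its norm is at most $\ep\delta/4$ on some neighborhood of $Z$. Outside of this neighborhood, $\varpi\Delta_0^k$ exceeds a positive multiple of $(1+|v|)^N$. So we can fix $\Lambda$ such that
\[\|\phi-b\Gamma_0\|\le\tfrac\delta4b\qquad\text{on }\R^3.\]
In particular, $\|\phi\|\le c\delta b$ for some constant $c$. We distinguish two cases.

\smallskip
\textbf{Case 1:} $|\mu|\ge cb$. Then $\|C_\ep/\mu-\Gamma\|\le\delta$, so $C_\ep(t,v)\in\Omega$.

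\smallskip
\textbf{Case 2:} $|\mu|<cb$. As $b/|\Delta|^N$ is bounded, we get $|t|\le c'/\Lambda'$ with $c'$ independent of $t$, $v$ and $\Lambda'$. For large $\Lambda'$, the quotient $\Delta/\Delta_0=1-(t^2+2\ii t)/\Delta_0$ is therefore uniformly as close to $1$ as we wish. Since $\re(-\ii t)\ge0$, we can fix $\Lambda'$ such that in this case always
\[\|\Gamma-\Gamma_0\|\le\tfrac\delta4\qquad\text{and}\qquad\re\mu\ge-\tfrac12|\mu|.\]
Then $|b+\mu|^2\ge b^2-b|\mu|+|\mu|^2\ge\frac34b^2$, and so
\[\|C_\ep-(b+\mu)\Gamma\|=\|\phi-b\Gamma\|\le\tfrac\delta2b\le\delta|b+\mu|.\]
Again $C_\ep(t,v)\in\Omega$.
\end{proof}

\section{Necessity of the condition}\label{necessary}

In this section, $y$, $\tau$, $t$ and $s$ are single variables and $v=(v_1,v_2,v_3)$. We first isolate the amalgams that we need, in homogeneous form.

\begin{df}\label{dftest}
A \emph{test form} for $h$ is a form $Q\in\R[x,\tau,t,v,s]$ that is hyperbolic with respect to $(e,1,1,0,0)$ and satisfies $Q(x,\tau,t,0,0)=\tau t^nh(x)$ for some $n\ge1$. Let $\hat h\in\R[x,y]$ be hyperbolic with respect to $(e,0)$ with $\hat h(x,0)=h$. We say that $\hat h$ \emph{passes} $Q$ if there are $j\in\N_0$ and a form $R\in\R[x,y,\tau,t,v,s]$, hyperbolic with respect to $(e,0,1,1,0,0)$, such that
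\[R|_{y=0}=\tau^jQ\qquad\text{and}\qquad R(x,y,\tau,\tau,0,0)=\tau^{j+n+1}\hat h.\]
\end{df}

\begin{prop}\label{key}
Suppose that $\hat h$ passes all test forms for $h$, and set $P:=\hat h(x,1)$. Then $P\in W(h)$, and $P\boxplus P'\in S(h)$ for all $P'\in S(h)\cap W(h)$.
\end{prop}

\begin{proof}
Let $\hat K$ be the cone of $\hat h$. Let $L$ be the set of all polynomials in $\C[x,y]$ that are $\hat K$-stable or zero and have the shape $c\hat h+(\text{terms of degree less than }d)$ with $c\in\C$. We call $G\in L$ a \emph{lift} of $G(x,0)$. The set $L$ is closed by Hurwitz, and it is invariant under complex scalars.

\smallskip
\textbf{Step 1: Lifts are bounded.} If $G\in L$ and $G(x,0)=0$, then $G(\ii e,0)=0$ and hence $G=0$. By compactness of the unit sphere of $L$, there is a constant $c$ with
\begin{equation}\label{bound}
\|G\|\le c\,\|G(x,0)\|\qquad\text{for all }G\in L.
\end{equation}
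If $G$ is a lift of $h$, then so is $\la^{-d}G(\la x,\la y)$ for each $\la>0$. By \eqref{bound}, $G$ must be homogeneous, so $G=\hat h$. Consequently, for $\la\in\C$ and $a\in\R^\ell$, the only lift of $\la h(x+a)$ is $\la\hat h(x+a,y)$.

\smallskip
\textbf{Step 2: The set $\Omega$.} Let $\Sigma$ be the set of $K$-stable elements of degree $d$ in $W(h)$, and let $\Omega$ be its interior in $W(h)$. Both sets are invariant under non-zero scalars. We claim that $G_\ep:=G(x+\ii\ep e)\in\Omega$ for all $G\in\Sigma$ and $\ep>0$.

There is $r>0$ such that $G_\ep$ has no zero at distance less than $r$ from $T$. Factoring $G_\ep$ on complex lines gives $|\partial_u^kG_\ep|\le(d/r)^k|G_\ep|$ on $T$, for all unit vectors $u$ and all $k$. These derivatives span $W(h)$, because $G_\ep=Dh$ for an operator $D$ with non-zero constant term, which is invertible on $W(h)$. Every sufficiently small element of $W(h)$ is therefore bounded by $\frac12|G_\ep|$ on $T$. This proves the claim.

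It follows that $\Omega$ is connected. Indeed, $G\in\Omega$ is joined to $G_1$ by the $G_\ep$. Shifting the polynomials $\la^dG(x/\la)\in\Sigma$ by $\ii e$ and letting $\la$ run from $1$ to $0$, we join $G_1$ to a non-zero multiple of $h(x+\ii e)$.

\smallskip
\textbf{Step 3: If $P_1,\ldots,P_M\in\Sigma$ sum to zero, then they have lifts that sum to zero.} By Step 2 and \eqref{bound}, it suffices to treat $P_1,\ldots,P_M\in\Omega$. Apply Lemma \ref{grid} and regard $C_\ep$ as an element of $\C[x,t,v]$. For a suitable $\theta\in\C\setminus\{0\}$, we have $\theta C_\ep=A+\ii B$ with real polynomials $A$ and $B$, where $B$ has leading form $t(t^2-|v|^2)^Nh$ and $\deg A<\deg B$. Let $Q$ be the homogenization of $A+\tau B$ with respect to $s$.

We check that $Q$ is a test form. Clearly $Q(x,\tau,t,0,0)=\tau t^{2N+1}h$. For real $x,\tau,t,v$, the polynomial $C_\ep(x+\la e,t+\la,v)$ in $\la$ has no root in $\HH$ by Lemma \ref{grid}(d). By Lemma \ref{hb}, the same is true of the real polynomial $Q(x+\la e,\tau+\la,t+\la,v,1)$, which is thus real-rooted. Scaling and continuity give this for all real values of $s$.

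Take $j$ and $R$ as in Definition \ref{dftest}. The cone of $R$ contains the points $(a,\tau,\tau,0,0)$ with $a\in\hat K$, $\tau>0$, as well as the points $(a,0,\tau,t,0,0)$ with $a\in K$, $\tau,t>0$. Being a convex cone, it contains $\hat K\times\R_{>0}^2\times\{0\}$. Hence $R(x,y,\ii,t,v,1)$ is $\hat K$-stable for $t\in\HH$ and $v\in\R^3$. By Hurwitz and Lemma \ref{factor} (applied with $\hat h$ in place of $h$),
\[\psi(v):=\theta^{-1}\ii^{-j}R(x,y,\ii,0,v,1)\]
lies in $L$ for all $v\in\R^3$. It is a lift of $C_\ep(0,v)$.

By \eqref{bound} and Lemma \ref{grid}(c), $\psi(v)=O(|v|^N)$ on $\R^3$. So $\psi$ has degree at most $N$ in $v$, whatever the degree of $R$ may be. Lemma \ref{grid}(a) now gives
\[\sum_{v\in Z}\kappa(v)\psi(v)=0.\]
By \eqref{bound} and Lemma \ref{grid}(b), all summands converge along some sequence $\ep\to0$. The limit is a lift of $P_k$ for $v=u_k$, and it is $0$ for the other $v\in Z$.

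\smallskip
\textbf{Step 4: Conclusion.} Let $D$ be an operator in $x$ with $Dh\in\Sigma$. Evaluations at real points span the dual space of the polynomials of degree at most $d$. On these polynomials, $D$ therefore acts as $G\mapsto\sum_k\la_kG(x+a_k)$ for some $\la_k\in\C\setminus\{0\}$ and $a_k\in\R^\ell$. Apply Step 3 to $-Dh$ and the $\la_kh(x+a_k)$. The lifts of the latter are unique by Step 1, so we obtain
\begin{equation}\label{commute}
D\hat h=\sum_k\la_k\hat h(x+a_k,y)\in L.
\end{equation}

If $D$ is an operator with $Dh=0$, then \eqref{commute} shows that $(1+D)\hat h$ is a lift of $h$. Thus $D\hat h=0$ and $DP=0$. Each linear functional on the polynomials of degree at most $d$ has the shape $G\mapsto(DG)(0)$, and it vanishes on $W(h)$ if and only if $Dh=0$. Hence $P\in W(h)$.

Finally, let $P'=Dh\in S(h)$. Then $D\hat h$ is $\hat K$-stable by \eqref{commute}. Since $K\times\{0\}\subseteq\hat K$, the polynomial $P\boxplus P'=(D\hat h)(x,1)$ is $K$-stable.
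\end{proof}

We use this proposition twice. The first application produces the form $h$.

\begin{lem}\label{cone}
If $f$ satisfies condition (b) of Theorem \ref{main}, then $f$ is a translate of a form.
\end{lem}

\begin{proof}
WLOG $d:=\deg f\ge1$. Let $F:=w^df(x/w)$ and consider the forms
\[H:=wF\qquad\text{and}\qquad\hat H:=w(F+y\,\partial_wF).\]
Both are hyperbolic with respect to the unit vector of $w$, the second one by Rolle's theorem. In this proof, $T$ denotes the tube of $H$. We show that $\hat H$ passes every test form $Q(w,x,\tau,t,v,s)$ for $H$.

The polynomials $\hat H(1,x,y)$ and $Q(1+z_1,x,1,1+z_2,z_3,\ldots,z_6)$ are extensions of $f$, so they have an amalgam. Homogenize it in a large degree with respect to $\tau$, and substitute $(w-\tau,t-\tau,v,s)$ for $z$. We get a form $R$ with $R|_{y=0}=\tau^jQ$ that is hyperbolic in the required direction. With $m:=j+n+1$, its restriction $R_0(w,x,y,\tau)$ to $t=\tau$, $v=0$, $s=0$ satisfies
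\[R_0|_{y=0}=\tau^mH\qquad\text{and}\qquad R_0|_{\tau=w}=w^m\hat H.\]
We have to prove $R_0=\tau^m\hat H$.

Note that $R_0(1,0,y,1)=f(0)(1+dy)$ and $R_0(1,0,0,\tau)=f(0)\tau^m$. So the unit vector of $y$ lies in the closure of the cone of $R_0$. Moreover, by Lemma \ref{degree},
\[R_0=\tau^mH\cdot(1+y\Phi)\qquad\text{with}\qquad\Phi=\Phi_0+\Phi_1\tau^{-1}+\ldots+\Phi_m\tau^{-m},\]
where the $\Phi_k$ are rational functions of $(w,x)$ that are holomorphic on $T$. As $R_0$ has no zero with $(w,x)\in T$ and $y,\tau\in\HH$, we have $\im\Phi\le0$ on $T\times\HH$. A polynomial that maps the lower half-plane into its closure has degree at most one and a nonnegative real linear coefficient. Hence $\Phi=\Phi_0+\Phi_1/\tau$ with $\im\Phi_0\le0$ and $\Phi_1\ge0$ on $T$. Being holomorphic, $\Phi_1$ is a constant $\alpha\ge0$. Setting $\tau=w$ gives
\[\Phi_0=\frac{\partial_wF}F-\frac\alpha w.\]
Choose $a\in\R^\ell$ with $F(0,a)\ne0$. Then $\im\Phi_0(\ii\ep,a)=\alpha/\ep+O(1)$ for $\ep\downarrow0$, and therefore $\alpha=0$. Thus $R_0=\tau^m\hat H$.

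Proposition \ref{key} now yields $H+w\,\partial_wF\in W(H)$. The component $w\,\partial_wF$ of degree $d$ is therefore a directional derivative of $H$:
\[w\,\partial_wF=\beta(F+w\,\partial_wF)+w\,\partial_eF\]
for some $\beta\in\R$ and $e\in\R^\ell$. Since $w$ does not divide $F$, we get $\beta=0$ and $\partial_wF=\partial_eF$. This means $F(w,x)=F(0,x+we)$, so $f=F(0,x+e)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Since (d)$\Rightarrow$(a)$\Rightarrow$(b) is trivial, only (b)$\Rightarrow$(c) is left. By Lemma \ref{cone}, $f=h(x+e)$ for a form $h$. It is hyperbolic with respect to $e$ because $f$ is real zero. Let $P\in S(h)$, let $\hat h:=y^dP(x/y)$, and let $Q$ be a test form for $h$. Then $\hat h(x+e,y)$ and $Q(x+e,1,1+z_1,z_2,\ldots,z_5)$ are extensions of $f$. Homogenize an amalgam in a large degree with respect to $\tau$, and substitute $x-\tau e$ for $x$ and $(t-\tau,v,s)$ for $z$. The resulting form shows that $\hat h$ passes $Q$. Proposition \ref{key} gives (W1) and (W2).
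\end{proof}

\section{Sticky polynomials of degree at most three}\label{cubics}

\begin{thm}\label{lowdegree}
Every hyperbolic form of degree at most two is a Walsh form. A hyperbolic cubic form $h$ is a Walsh form if and only if the quadratic component of each $P\in S(h)$ is a directional derivative of $h$.
\end{thm}

\begin{proof}
The condition on cubics is necessary by (W1). For the rest, we may assume $d\in\{2,3\}$, $h(e)=1$ and, by Remark \ref{obvious}(b), that $\partial_ah\ne0$ for all $a\ne0$. Then $W(h)$ contains all polynomials of degree at most one. In both cases, every $P\in S(h)$ is thus a real translate of a polynomial $h+(\text{terms of degree at most }d-2)$. This gives (W1). By Remark \ref{obvious}(a), it is enough to check (W2) for polynomials of this shape.

For $d=2$, we have $h-c\in S(h)$ if and only if $c\ge0$, and $(h-c_1)\boxplus(h-c_2)=h-c_1-c_2$.

For $d=3$, let $P_j=h-l_j+c_j\in S(h)$ for $j=1,2$, with linear forms $l_j$ and constants $c_j$. Then $P_1\boxplus P_2=h-l_1-l_2+c_1+c_2$. Every real line of direction $e$ contains a point $a$ with $h(a+te)=t^3-\alpha t+\beta$ for some $\alpha,\beta\in\R$. Set $\sigma_j:=l_j(e)$. By Remark \ref{homogenize},
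\[t^3-(\alpha+s^2\sigma_j)t+\beta-s^2l_j(a)+s^3c_j\]
is real-rooted for all $s\in\R$. Hence $\sigma_j\ge0$. If $\sigma_j=0$, then the constant term is bounded in $s$ for each such $a$, which forces $P_j=h$. So WLOG $\sigma_1,\sigma_2>0$. Put $\theta_j:=\sigma_j/(\sigma_1+\sigma_2)\in(0,1)$.

The numbers $\gamma$ for which $t^3-(\alpha+\sigma_1+\sigma_2)t+\gamma$ is real-rooted form an interval. Taking $s=\pm\theta_j^{-1/2}$, we see that it contains $\beta-l_j(a)/\theta_j\pm c_j/\theta_j^{3/2}$ and therefore $\beta+(c_j-l_j(a))/\theta_j$. The convex combination of these two numbers with weights $\theta_1$ and $\theta_2$ is $\beta+c_1+c_2-l_1(a)-l_2(a)$. So $(P_1\boxplus P_2)(a+te)$ is real-rooted.
\end{proof}

We say that $a\in\R^\ell$ has \emph{rank one} if $h(e+ta)$ has degree one. By Lemma \ref{degree}, $P(ta)$ then has degree at most one for every $P\in S(h)$. This gives the following.

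\begin{cor}\label{rankone}
Let $h$ be a hyperbolic cubic form. If each real quadratic form that vanishes on all vectors of rank one is a directional derivative of $h$, then $h$ is a Walsh form.
\end{cor}

\begin{exm}\label{threebythree}
The determinants on $\Sym_3$ and on $\Her_3$ are Walsh forms with respect to $I_3$. Indeed, the matrices of rank one in these spaces are Zariski dense in the cones over the Veronese and the Segre variety, respectively. The quadrics vanishing there are spanned by the $2\times2$ minors, which are derivatives of the determinant.
\end{exm}

These examples might suggest that Walsh forms always come from Euclidean Jordan algebras. This is not so.

\begin{exm}\label{monster}
Let $B$ be the real Griess algebra. It is a commutative algebra of dimension $196884$ with unit $\1$. It has an inner product with $\langle ab,c\rangle=\langle a,bc\rangle$, which we normalize by $\langle\1,\1\rangle=1$. The Monster group acts on $B$ by orthogonal automorphisms and irreducibly on $U:=\1^\perp$. We use three known facts.
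\begin{enumerate}[(i)]
\item Each idempotent $u\ne0$ satisfies $\langle u,u\rangle\ge\frac1{48}$. Indeed, $2u$ generates a unitary representation of the Virasoro algebra with central charge $24\langle u,u\rangle$ \cite{miy,mat}, and a positive such charge is at least $\frac12$ \cite{fqs}.
\item Equality holds for the \emph{axes}. Multiplication by an axis has the eigenvalues $1,0,\frac14,\frac1{32}$ with multiplicities $1$, $96256$, $4371$, $96256$ \cite{con,mat}.
\item The symmetric square of $U$ is the sum of four absolutely irreducible representations, of dimensions $1$, $196883$, $842609326$ and $18538750076$. This follows from the character table in \cite{atl}.
\end{enumerate}
A maximizer $v$ of $c(v):=\langle v^2,v\rangle$ on the unit sphere of $U$ satisfies $v^2=c(v)v+\1$. Hence $v=(u-\theta\1)/\sqrt{\theta(1-\theta)}$ for an idempotent $u\notin\{0,\1\}$ with $\theta=\langle u,u\rangle$. For any $v$ of this shape, $c(v)=(1-2\theta)/\sqrt{\theta(1-\theta)}$. So the maximum is $46/\sqrt{47}$, and it is attained at the vectors $v$ coming from axes. As in \cite{sau}, it follows that
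\[h:=x_0^3-3x_0\langle v,v\rangle+\frac{\sqrt{47}}{23}\,c(v)\]
is hyperbolic on $\R\times U$ with respect to $e:=(1,0)$. For each maximizer $v$, we have $h(e+t(1,v))=1+3t$, so $(1,v)$ has rank one.

Let $v$ come from an axis, and let $L_v\colon U\to U$ be multiplication by $v$ followed by orthogonal projection. The self-adjoint maps $\langle v,v\rangle I$, $L_{L_vv}=c(v)L_v$, $L_v^2$ and $vv^T$ are the images of $vv^T$ under four equivariant endomorphisms of the symmetric square of $U$. They are linearly independent, since $L_v$ has three distinct eigenvalues on $v^\perp$ by (ii). Equivariant endomorphisms act by scalars on the four summands in (iii). So $vv^T$ has a non-zero component in each summand, and its orbit spans the symmetric square. Therefore no non-zero quadratic form on $U$ vanishes on all maximizers.

Now let $g$ be a quadratic form on $\R\times U$ that vanishes on all vectors of rank one. Subtracting a directional derivative of $h$, we can remove the terms of $g$ that involve $x_0$. The remainder vanishes on all maximizers and is thus zero. By Corollary \ref{rankone} and Theorem \ref{main}, $h(1+x_0,v)$ is sticky.

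The form $h$ has no vanishing directional derivative. It is irreducible, because a linear factor would be invariant under the Monster and hence a multiple of $x_0$. In contrast, the simple Euclidean Jordan algebras of rank three have dimension $6$, $9$, $15$ or $27$.
\end{exm}

\section{Sticky determinantal polynomials}\label{dets}

Let $V\subseteq\Her_d$ be a real subspace containing $I$, let $h:=\det|_V$ and $e:=I$. The tube of $h$ consists of the matrices $A+\ii B$ with $A,B\in V$ and $B$ positive definite. We call $B$ the imaginary part. Recall that a matrix with definite imaginary part is invertible, and that the imaginary part of its inverse is definite of the opposite sign.

\begin{lem}\label{jordan}
If $h$ satisfies (W1), then $X^2\in V$ for all $X\in V$.
\end{lem}

\begin{proof}
Let $B\in\Her_d$ be orthogonal to $V$ with respect to the trace form. Since $\det(X+B)\in S(h)$, its component $\tr(B\adj X)$ of degree $d-1$ is a directional derivative $\tr(B'\adj X)$ with $B'\in V$. Hence $\tr((B-B')(I+tX)^{-1})=0$ for all $X\in V$ and small $t$. The coefficient of $t$ gives $B'=0$. The coefficient of $t^2$ then gives $\tr(BX^2)=0$.
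\end{proof}

In this case, $V$ is a Euclidean Jordan algebra. It is closed under powers and under $(X,Y)\mapsto XYX$, and so is its complexification.

\begin{lem}\label{corner}
Suppose that $V$ is closed under squaring, and let $c\in V$ be a projection. Let $h'$ be the determinant on $V':=cVc$, where the elements of $V'$ act on the range of $c$. If $h$ satisfies (W2), then so does $h'$.
\end{lem}

\begin{proof}
Write $X$ in block form with respect to the range and the kernel of $c$. For $X$ in the tube of $h$, the Schur complement
\[\sigma(X):=X_{11}-X_{12}X_{22}^{-1}X_{21}=((X^{-1})_{11})^{-1}\]
lies in the tube of $h'$, because the inverse of a matrix is a polynomial in that matrix. We have $h(X)=\det(X_{22})\,h'(\sigma(X))$, and $\sigma(X+Y)=\sigma(X)+Y$ for $Y\in V'$. For each operator $D$ in the directions of $V'$, it follows that
\[(Dh)(X)=\det(X_{22})\,(Dh')(\sigma(X)).\]
Taking $X=X'+\ii(I-c)$ shows that $\sigma$ maps the first tube onto the second. So $Dh$ is stable if and only if $Dh'$ is, and the claim follows.
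\end{proof}

We need three families of forms that violate (W2).

\begin{exm}\label{power}
Let $g:=x_1^2-x_2^2-\ldots-x_n^2$ with $n\ge3$, let $e:=(1,0,\ldots,0)$, and let $h:=g^k$ with $k\ge2$. The operator $\square:=g(\partial)$ satisfies $\square g^j=2j(2j+n-2)g^{j-1}$. Together with the derivatives of order at most two, this shows that $W(h)$ contains $g^{k-2}(g+l)(g+l')$ for all polynomials $l,l'$ of degree at most one. After translating, we see that
\[g(x+e)\,g(x-e)\,g(x+\la e)^{k-2}\qquad\text{and}\qquad g(x+\la e)\,g^{k-1}\]
lie in $S(h)\cap W(h)$ for all $\la\in\R$. Divided by suitable powers of $\la$, they converge for $\la\to\infty$ to
\[P:=g(x+e)g(x-e)=g^2-2(x_1^2+\ldots+x_n^2)+1\qquad\text{and}\qquad g^{k-1}.\]
If (W2) were true, then $P\boxplus g^{k-1}$ would be $K$-stable or zero. But it is a positive multiple of
\[\square P=4(n+2)g+4(n-2),\]
which has a zero on the ray $\ii\R_{>0}e$.
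\end{exm}

In the other two examples, $h$ is a quartic with $h(e)=1$. We find a quadratic form $g$ with $g(e)=2$ such that $P:=h-g+1\in S(h)\cap W(h)$ and such that the constant $g\boxplus g$ exceeds $2$. This violates (W2), since
\[(P\boxplus P)(te)=(t^2-2)^2+(g\boxplus g-2)\]
is then not real-rooted. For stability, we use that $\det(XY-I)=\det(X)\det(Y-X^{-1})$ is non-zero if $X$ and $Y$ have positive definite imaginary parts.

\begin{exm}\label{twofactors}
Let $h:=\det X\det Y$, where each of $X$ and $Y$ ranges over $\Sym_2$ or $\Her_2$. Take $P:=\det(XY-I)$, so that $g=\tr(XY)$. In the basis given by the identity and the Pauli matrices, $\det X=x_0^2-x_1^2-\ldots$ and $g=2\sum_{j<n}x_jy_j$. Here $n\in\{3,4\}$ is the smaller of the two dimensions. The operator $D:=\frac12\sum_{j<n}\partial_{x_j}\partial_{y_j}$ satisfies $Dh=g$, and so $g\boxplus g=Dg=n>2$.
\end{exm}

\begin{exm}\label{fourbyfour}
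Let $h$ be the determinant on $\Sym_4$ or $\Her_4$. Let $J$ be block diagonal with two blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and take the Pfaffian
\[P:=\Pf(XJX^T-J)=\det X-g+1.\]
Here $g$ is the sum of the determinants of the four $2\times2$ blocks of $X$. The polynomial $P$ is real, and it is stable because $P^2=\det(XY-I)$ with $Y=JX^TJ^T$.

On $\Her_4$, the sixteen entries $x_{jk}$ are coordinates of the complexification. For $D:=g(\partial)$, Laplace expansion gives $Dh=2g$, and we have $Dg=8$. So $g\boxplus g=4$. On $\Sym_4$, we have
\[g=x_{11}x_{22}-x_{12}^2+x_{33}x_{44}-x_{34}^2+2(x_{13}x_{24}-x_{14}x_{23}).\]
The operator
\[D:=\partial_{11}\partial_{22}-\tfrac14\partial_{12}^2+\partial_{33}\partial_{44}-\tfrac14\partial_{34}^2+\tfrac12(\partial_{13}\partial_{24}-\partial_{14}\partial_{23})\]
satisfies $Dh=\frac32g$ and $Dg=5$. So $g\boxplus g=\frac{10}3$.
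\end{exm}

\begin{proof}[Proof of Theorem \ref{determinantal}]
Each polynomial in the list equals $h(x+e)$, where $h=l_1^{k_1}\dotsm l_r^{k_r}\det X$ and $e$ is chosen with $l_j(e)=1$ and $X(e)=I_n$. This $h$ is a Walsh form by Theorem \ref{lowdegree}, Example \ref{threebythree} and Proposition \ref{timesw}. So the polynomial is sticky by Theorem \ref{main}.

Conversely, let $f=\det(I+A(x))$ be sticky and non-constant, where $A(x):=\sum_jx_jA_j$. Then $f=h(x+e)$ with a Walsh form $h$. From $f(te)=(1+t)^d$, we see that $A(e)$ is a projection of rank $d$. The matrix $I-A(e)+A(x)$ has determinant $h(x)$ and equals $I$ at $e$, so it is positive definite on $K$. Since $K$ is a cone, $A(x)$ is positive semidefinite on $K$. Since $K$ is open, all $A_j$ vanish on the kernel of $A(e)$. We may therefore assume $A(e)=I$. Then the determinant on $V:=A(\R^\ell)$ is a Walsh form, and $V$ is a Euclidean Jordan algebra by Lemma \ref{jordan}.

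We now use the structure theory of such algebras \cite[Chapters III--V]{fk}. The algebra $V$ is a direct sum of simple ideals $V_j$, say of rank $n_j$ and with Jordan determinant $\Delta_j$. The primitive idempotents of $V_j$ form a connected set, so they are projections of one and the same rank $k_j$. By the spectral theorem, $\det|_V=\prod_j\Delta_j^{k_j}$.

Suppose $n_j\ge2$, and let $c$ be a sum of two orthogonal primitive idempotents of $V_j$. Then $cVc$ is simple of rank two. Its Jordan determinant is thus a Lorentz form in at least three variables. Lemma \ref{corner} and Example \ref{power} give $k_j=1$. Hence $V_j$ embeds into $\Her_{n_j}$ and has dimension at most $n_j^2$. By the classification, $V_j$ is isomorphic to $\Sym_{n_j}$ or $\Her_{n_j}$. Lemma \ref{corner} and Example \ref{fourbyfour} now show $n_j\le3$. Lemma \ref{corner} and Example \ref{twofactors} show that $n_j\ge2$ holds for at most one $j$. So $f$ is in the list.
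\end{proof}

\begin{proof}[Proof of Corollary \ref{threevariables}]
A sticky $f$ equals $h(x+e)$ for a hyperbolic form $h$ in at most three variables. By the Helton--Vinnikov theorem \cite{hv}, $h=\det A(x)$ for a real symmetric linear pencil with $A(e)=I$. So $f=\det(I+A(x))$, and Theorem \ref{determinantal} applies. For $\ell\le3$, its list consists exactly of the stated polynomials.
\end{proof}

\section{Open problems}

Theorem \ref{main} reduces stickiness to a property of a single form. Beyond the cases treated above, we do not know explicitly which forms have it. In all our examples, the irreducible factors have degree at most three.

\begin{prob}
Is there an irreducible Walsh form of degree at least four? Which cubics satisfy the condition of Theorem \ref{lowdegree}?
\end{prob}

The counterexamples in \cite{ss} and \cite{ks} use one new variable on each side. For $\ell=1$ this is impossible by \cite{ss}, so the number six in Theorem \ref{main}(b) cannot be lowered to one in general.

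\begin{prob}
What is the smallest number that can replace six in Theorem \ref{main}(b)?
\end{prob}

\end{document}
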